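\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fr}{\partial^{af}}
\newcommand{\sub}{\subseteq}

\begin{document}

\title[One-dimensional topologies and one-sided limits]
{Definable One-Dimensional Topologies and One-Sided Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Peterzil and Rosel that
characterizes the affine spaces among the definable Hausdorff topologies on
a bounded one-dimensional set, in an o-minimal expansion of an ordered
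group. The proof works with two definable functions of one variable, the
left limit and the right limit, and needs only the basic facts of
o-minimality. The affine embedding is given by a piecewise linear formula.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give an elementary proof of the
following result of Ya'acov Peterzil and Ayala Rosel \cite{PR}. In it, a
topology is called definable if some definable family of sets is a basis
for it, and the affine topology on a subset of $M^k$ is the one it inherits
from the product of the order topologies.

\begin{mainthm}
Suppose that $\mathcal M$ is an o-minimal expansion of an ordered group,
that $X\sub M^n$ is definable, bounded and of dimension one, and that
$\tau$ is a definable Hausdorff topology on $X$. These four conditions are
equivalent:
\begin{enumerate}
\item For some $k$, there is a definable homeomorphism from $(X,\tau)$ onto
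a definable subset of $M^k$ carrying the affine topology.
\item For some finite $G\sub X$, all $\tau$-open subsets of $X\setminus G$
are open in the affine topology of $X\setminus G$.
\item Each definable subspace of $(X,\tau)$ has finitely many definably
connected components.
\item $(X,\tau)$ is regular and has finitely many definably connected
components.
\end{enumerate}
\end{mainthm}

The theorem was inspired by Erik Walsberg's work on definable metric spaces
\cite{W}. The proof in \cite{PR} studies the \emph{shadows} of a point,
using definable compactness and generic points in a saturated extension,
and then determines the neighborhoods of a generic point case by case.
Pablo And\'ujar Guerrero and Margaret Thomas \cite{AGT} independently
developed a structure theory for one-dimensional spaces, and they explain
there how it relates to the Main theorem. Their affineness criterion, for
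expansions of fields, rests on a decomposition theorem and on definable
compactifications. Masato Fujita and Tomohiro Kawakami \cite{FK} prove an
analogue of the equivalence of (1) and (2) for regular spaces in certain
locally o-minimal structures with bounded multiplication.

The proof below needs no description of neighborhood bases, no
compactification and no elementary extension. We place $X$ in $M$, and call
$x\in X$ \emph{two-sided} if every neighborhood of $x$ contains an open
interval around $x$. All four conditions turn out to say that only finitely
many points fail to be two-sided. The hard direction starts from (4). Here
we show that definable open sets have finite frontier, and deduce that,
away from the two-sided points and a finite set, \emph{the closure of a
definable open set is open}. Regularity then supplies arbitrarily small
clopen neighborhoods, which is too many for a space with finitely many
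components. This argument and the formula for the embedding are the
contribution of the article.

The tools have precedents. Two-sided points are the locally Euclidean
points of \cite{PR}, where the intermediate condition above also appears,
and our limit functions are inverse to branches of the shadow relation.
One-sided versions of shadows, and curve selection in dimension one
(Lemma~\ref{lem:select} below), are used in \cite{AGT}; see \cite{AGTW} for
curve selection over fields. Combining regularity with the Monotonicity
Theorem, as we do in Lemma~\ref{lem:transfer}, is an idea found in Claim~1
of the proof of \cite[Theorem 4.2]{PR} and in \cite{AGT}. Its topological
part is the classical argument for extension by continuity
\cite[Chapter I, \S8.5]{B}. No result of these works is assumed.

\section{Basic definitions}

We fix an o-minimal expansion $\mathcal M=(M;<,+,\ldots)$ of an ordered
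group, and allow parameters in definitions. Topological terms, including
the closure $\cl(A)$, refer to $\tau$ unless the affine topology is named.
Intervals are always intervals of $(M,<)$. The \emph{affine frontier} of
$A\sub M^n$, denoted $\fr A$, consists of the points of $M^n\setminus A$ in
the affine closure of $A$.

For a definable topology, basic open sets and closures of definable sets
are definable. The topology is \emph{regular} if for every neighborhood $U$
of a point $x$ there is an open $V\ni x$ with $\cl(V)\sub U$. We can take
$V$ to be basic, hence definable.

\begin{defn}
A definable subspace is \emph{definably connected} if it has no definable
relatively clopen subset other than $\emptyset$ and itself. A
\emph{definably connected component} of a space is a maximal definable,
definably connected subset. The space \emph{has finitely many definably
connected components} if it is a finite union of such subsets.
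\end{defn}

In such a space every definable clopen set is a union of components, so
\emph{there are only finitely many definable clopen sets}. This is the only
consequence of the definition that we use.

We quote the following from \cite[Chapters 1, 3 and 4]{vdD}. All of it
concerns the affine topology.

\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Monotonicity)} The domain of a definable partial
function $M\to M$ is a finite disjoint union of points and open intervals,
such that on each interval the function is either constant, or continuous
and strictly monotone. In the latter case it maps open subintervals onto
open intervals.
\item[(b)] A definable set of dimension at most one has finite affine
frontier. It is a finite disjoint union of points and $1$-cells, and each
$1$-cell is mapped homeomorphically onto an open interval by a coordinate
projection.
\item[(c)] Every definable set has finitely many definably connected
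components.
\end{enumerate}
\end{fact}

\section{Towards the main results}

Let $(X,\tau)$ be as in the Main theorem. Decompose $X$ as in
Fact~\ref{fact}(b), project the $1$-cells onto bounded intervals, translate
these so that they are disjoint, and send the remaining points to distinct
points outside them. This gives a definable injection $h:X\to M$ with
bounded image. Let $G_0$ be the finite set consisting of those remaining
points and of the points of $X$ in the affine frontier of some $1$-cell.
The cells cut $X\setminus G_0$ into affinely clopen pieces, whose images
are open in $M$. Hence $h$ is an affine homeomorphism from $X\setminus G_0$
onto its image.

Transporting $\tau$ along $h$ does not affect (1), (3) or (4). Nor does it
affect (2), since (2) stays true when $G$ is enlarged, and so we can
require $G\supseteq G_0$. Therefore:

\medskip
\noindent\textbf{For the rest of the article, $X$ is a bounded definable
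subset of $M$ and $\tau$ is a definable Hausdorff topology on $X$.}

\subsection{Germs and their limits}

\begin{defn}
To each $a\in M$ we attach two symbols $a^-$ and $a^+$, the \emph{germs at
$a$}. The germ $a^+$ \emph{lies in} a set $A\sub M$ if $(a,b)\sub A$ for
some $b>a$, and $a^-$ lies in $A$ if $(b,a)\sub A$ for some $b<a$. A germ
$p$ \emph{converges} to $x\in X$, written $p\to x$, if it lies in every
neighborhood of $x$. A point $x\in X$ is \emph{two-sided} if $x^-\to x$ and
$x^+\to x$.
\end{defn}

We use the following observations without comment. A germ which lies in two
sets lies in their intersection, and no germ lies in a finite set. By
o-minimality, a germ lies either in a given definable set or in its
complement. If a germ at $a$ lies in $A$, then $a\in A\cup\fr A$. If a germ
lies in $A\sub X$ and converges to $x$, then $x\in\cl(A)$.

Since $\tau$ is Hausdorff, a germ has at most one limit. Convergence can be
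tested on basic neighborhoods, so
\[
\ell_-(a):=\lim a^-,\qquad \ell_+(a):=\lim a^+
\]
are definable partial functions from $M$ to $X$. For $D\sub M$ we put
$L(D):=\ell_-(D)\cup\ell_+(D)$. If $D$ is finite then so is $L(D)$.

\begin{lem}\label{lem:select}
If $A\sub X$ is definable and $x\in\cl(A)\setminus A$, then some germ lies
in $A$ and converges to $x$.
\end{lem}

\begin{proof}
The set $\{t\in M:x\notin\cl(A\cap(-\infty,t))\}$ is definable and downward
closed. As $A$ is bounded, it is non-empty and bounded above. Let $a$ be
its supremum. Whenever $s<a<t$, the point $x$ is in the closure of
$A\cap(-\infty,t)$ but not of $A\cap(-\infty,s)$, and so
$x\in\cl(A\cap[s,t))$.

Suppose that neither germ at $a$ is as required. Then $x$ has a basic
neighborhood $U$ such that neither germ lies in $U\cap A$. For $s<a<t$
close enough to $a$, the set $U\cap A\cap[s,t)$ is therefore contained in
$\{a\}$, and so it is closed. But $x$ is in its closure, whence $x\in A$, a
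contradiction.
\end{proof}

\begin{cor}\label{cor:same}
Two definable Hausdorff topologies on $X$ with the same functions $\ell_-$
and $\ell_+$ are equal.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:select}, a definable set is closed exactly when it
contains the limit of every convergent germ lying in it. So the two
topologies have the same definable open sets, and these form a basis for
each.
\end{proof}

\subsection{Germs in a regular space}

\begin{lem}\label{lem:transfer}
If $\tau$ is regular, there is a finite set $C\sub X$ with the following
property. Suppose that some germ at $a\in M$ converges to
$x\in X\setminus C$. Then for each germ $p$ at $a$ there is a germ $p'$ at
$x$ such that:
\begin{enumerate}
\item[(i)] if $p$ lies in $A\sub X$, then $p'$ lies in $\cl(A)$;
\item[(ii)] if $p\to y$, then $p'\to y$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Fact~\ref{fact}(a) to $\ell_-$ and to $\ell_+$. Let $C$ consist of
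the values they take at the finitely many exceptional points and on the
intervals where they are constant. By assumption $x=f(a)$, where $f$ is
$\ell_-$ or $\ell_+$. As $x\notin C$, the function $f$ is affinely
continuous and strictly monotone on an open interval around $a$. It thus
carries $p$ to a germ $p'$ at $x$.

If $p$ lies in $A$, then it lies in an open interval $J\sub A$ on which $f$
is defined, and $p'$ lies in $f(J)$. For $t\in J$ both germs at $t$ lie in
$A$, so $f(t)\in\cl(A)$. This proves (i).

For (ii), let $U$ be a neighborhood of $y$, and choose an open $V\ni y$
with $\cl(V)\sub U$. Then $p$ lies in $V$, so $p'$ lies in $U$ by (i).
\end{proof}

\section{The main theorems}

We shall compare each condition of the Main theorem with the following one:
\begin{equation}\tag{$*$}
\text{All but finitely many points of $X$ are two-sided.}
\end{equation}

\begin{thm}\label{thm:first}
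Each of the conditions \textup{(1)}, \textup{(2)} and \textup{(3)} is
equivalent to $(*)$.
\end{thm}

\begin{proof}
$(2)\Leftrightarrow(*)$: Given (2), enlarge $G$ so that $X\setminus G$ is
affinely open in $M$. If $U$ is an open neighborhood of
$x\in X\setminus G$, then $U\setminus G$ is $\tau$-open, so it contains an
open interval around $x$. Thus $x$ is two-sided. Given $(*)$, let $G$ be
the set of points that are not two-sided. An open subset of $X\setminus G$
then contains an open interval around each of its points.

\smallskip
$(1)\Rightarrow(3)$: This is Fact~\ref{fact}(c).

\smallskip
$(3)\Rightarrow(*)$: If $(*)$ fails, there is an open interval $I\sub X$ on
which one of $\ell_-,\ell_+$ has no fixed point. By symmetry, say it is
$\ell_-$. Shrink $I$ so that each of the two functions is either nowhere
defined or affinely continuous on $I$. A continuous function that moves a
point maps a small interval around that point off itself. Shrinking
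further, we may therefore assume that $\ell_-$ takes no point of $I$ into
$I$, and that $\ell_+$ either has this same property or is the identity on
$I$.

Take $J=[c,d]\sub I$ with $c<d$. If a germ lies in $J$ and has a limit in
$J$, then it is of the form $t^+$ and its limit is $t$. By
Lemma~\ref{lem:select}, both $[c,s)$ and $[s,d]$ are closed in $J$ for
every $s\in(c,d)$. So $J$ has infinitely many definable relatively clopen
subsets, contrary to (3).

\smallskip
$(*)\Rightarrow(1)$: Choose a finite $G\sub X$ such that $X\setminus G$ is
a disjoint union of open intervals $I_j=(a_j,b_j)$, $1\le j\le m$,
consisting of two-sided points. We may assume that the limits
\[
\alpha_j:=\ell_+(a_j),\qquad \beta_j:=\ell_-(b_j)
\]
belong to $G$ whenever they exist. Indeed, adding them to $G$ cuts the
intervals at finitely many two-sided points, and each new end germ
converges to its cut point, which is now in $G$.

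Fix $\epsilon>0$ smaller than all the lengths $b_j-a_j$. We define a map
$F:X\to M^{2m+|G|}$ with coordinates $u_j,v_j$ for $1\le j\le m$, and $w_g$
for $g\in G$. At a point $g\in G$, put $w_g(g)=\epsilon$ and let all other
coordinates vanish. At a point $t\in I_j$, let $u_i(t)=v_i(t)=0$ for
$i\ne j$, and put
\begin{align*}
u_j(t)&=\min\{t-a_j,\ b_j-t\},\\
v_j(t)&=\min\{2(t-a_j),\ b_j-t\},\\
w_g(t)&=[\alpha_j=g]\max\{0,\epsilon-(t-a_j)\}
       +[\beta_j=g]\max\{0,\epsilon-(b_j-t)\}.
\end{align*}
Here a bracket means that the term is present only if the limit in question
exists and equals $g$. The map $F$ is definable, and $0\notin F(X)$.

We check that $F$ is injective. The $w_g$ separate the points of $G$, and
$u_j$ is positive exactly on $I_j$. It remains to consider $s<t$ in the
same $I_j$. Each of $u_j,v_j$ is the minimum of a strictly increasing and a
strictly decreasing function. So $u_j(s)=u_j(t)$ forces $s-a_j=b_j-t$, and
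$v_j(s)=v_j(t)$ forces $2(s-a_j)=b_j-t$. These cannot both hold.

Let $\sigma$ be the pullback under $F$ of the affine topology of $F(X)$. It
is a definable Hausdorff topology on $X$, and we compare its limits with
those of $\tau$. A germ lying in $X$ is either at a point of some $I_j$, or
is one of the $a_j^+,b_j^-$. The germs at $t\in I_j$ converge to $t$ in
both topologies, because $t$ is two-sided and $F$ is affinely continuous on
$I_j$. As $t$ decreases to $a_j$, the point $F(t)$ tends to $F(\alpha_j)$
if $\alpha_j$ exists, and to $0\notin F(X)$ otherwise. So $a_j^+$ has the
same limit in both topologies, or no limit in either. The same holds for
$b_j^-$. By Corollary~\ref{cor:same}, $\sigma=\tau$. That is, $F$ is a
homeomorphism from $(X,\tau)$ onto $F(X)$.
\end{proof}

\subsection{Main theorem}

It remains to treat condition (4).

\begin{thm}\label{thm:second}
If $(X,\tau)$ is regular and has finitely many definably connected
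components, then $(*)$ holds.
\end{thm}

\begin{proof}
There are only finitely many definable clopen sets, and in particular only
finitely many isolated points. Add the isolated points to the finite set
$C$ of Lemma~\ref{lem:transfer}.

\medskip
\noindent\textbf{Claim 1.} If $A\sub X$ is definable and
$x\in\cl(A)\setminus(A\cup C)$, then some germ at $x$ lies in $\cl(A)$ and
converges to $x$. In particular, every $x\in X\setminus C$ is the limit of
a germ at $x$.

\smallskip
\noindent\emph{Proof.} By Lemma~\ref{lem:select}, some germ $p$ lies in $A$
and converges to $x$. The germ $p'$ of Lemma~\ref{lem:transfer} is as
required. For the last statement take $A=X\setminus\{x\}$, noting that $x$
is not isolated. \hfill$\square$

\medskip
\noindent\textbf{Claim 2.} If $V$ is definable and open, then
$\cl(V)\setminus V$ is finite.

\smallskip
\noindent\emph{Proof.} Let $D$ be the finite set $C\cup\fr V$. Suppose that
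some $x\in\cl(V)\setminus V$ is outside the finite set $D\cup L(D)$. By
Lemma~\ref{lem:select}, a germ at some point $a$ lies in $V$ and converges
to $x$. Since $x\notin L(D)$ we have $a\notin D$, and therefore
$a\in V\setminus C$. By Claim~1, some germ $q$ at $a$ converges to $a$. By
Lemma~\ref{lem:transfer}(ii), a germ $q'$ at $x$ also converges to $a$, and
so it lies in the open set $V$. Hence $x\in V\cup\fr V$, contrary to the
choice of $x$. \hfill$\square$

\medskip
\noindent\textbf{Claim 3.} If $V$ is definable and open, and $\cl(V)$
contains no point of $C$ and no two-sided point, then $\cl(V)$ is open.

\smallskip
\noindent\emph{Proof.} Let $W=X\setminus\cl(V)$. We must show that
$B:=\cl(V)\cap\cl(W)$ is empty. As $V$ and $W$ are disjoint open sets, $B$
meets neither of them. In particular $B$ is finite, by Claim~2. If
$x\in B$, then Claim~1 gives two germs at $x$ converging to $x$, one lying
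in $\cl(V)$ and the other in $\cl(W)$. Since $x$ is not two-sided, they are
the same germ. This germ then lies in the finite set $B$, which is
impossible. \hfill$\square$

\medskip
Let $E$ be the definable set of two-sided points. Suppose that the open set
$X\setminus(C\cup\cl(E))$ contains a point $x$. By regularity and Claim~3,
every neighborhood of $x$ contains a definable clopen neighborhood of $x$.
There are only finitely many of the latter, so their intersection is a
smallest neighborhood of $x$. As $\tau$ is Hausdorff, $x$ is isolated,
contrary to $x\notin C$. Thus $X=C\cup\cl(E)$.

Finally, a germ lying in $E$ is either at a point of $E$, and then
converges to that point, or at a point of $\fr E$. By
Lemma~\ref{lem:select}, $\cl(E)\sub E\cup L(\fr E)$. So $X\setminus E$ is
contained in the finite set $C\cup L(\fr E)$.
\end{proof}

\begin{proof}[Proof of the Main theorem]
By Theorem~\ref{thm:first}, conditions (1), (2), (3) and $(*)$ are
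equivalent. Condition (1) implies (4), by Fact~\ref{fact}(c) and the
regularity of the affine topology. Condition (4) implies $(*)$ by
Theorem~\ref{thm:second}.
\end{proof}

\subsection{Example}

The classical split interval illustrates Claims 2 and 3.

\begin{example}
Fix a positive element $1\in M$. Give $(0,1)\times\{0,1\}$ the topology of
the lexicographic order, and identify it with $X=(0,1)\cup(1,2)$ by sending
$\langle t,i\rangle$ to $t+i$. For $t\in(0,1)$, the germs $t^-$ and
$(t+1)^-$ converge to $t$, while $t^+$ and $(t+1)^+$ converge to $t+1$. The
space is regular, and no point is isolated or two-sided. For $0<s<t<1$, the
open set $V=(s,t)\cup(s+1,t+1)$ has closure $(s,t]\cup[s+1,t+1)$. This
closure adds only two points to $V$, and it is again open. The set $(s,t)$,
which is not open, has the same closure, so the openness of $V$ is needed
in Claim~2.
\end{example}

\subsection{Some final comments}

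\begin{enumerate}
\item The group operation was used only to place $X$ in $M$ and to write
down $F$. In \cite{PR} the intervals are instead fitted into $M^3$ as
piecewise linear arcs, a step that requires care in the absence of
multiplication (see the introduction of \cite{FK}). Giving each interval
two coordinates of its own removes any need to rescale it. The price is
that our $k$ depends on $(X,\tau)$, which the Main theorem allows.

\item Examples in \cite{PR} show that regularity cannot be removed from
(4), and that the theorem fails for unbounded $X$ in $(\mathbb R;<,+)$. The
unbounded case is studied in the appendix of \cite{FK}.
\end{enumerate}

\end{document}
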